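\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\def\P{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\newcommand{\hnu}{\widehat{\nu}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Containment problem for fat points on an arbitrary conic in $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be the ideal of a fat point subscheme of $\P^2$ supported on a conic, smooth or reducible, and let $M$ be the irrelevant ideal. With no restriction on the number of points or on their multiplicities, we determine all $m$, $r$ and $t$ for which $I^{(m)}\subseteq M^tI^r$. We show that every power of $I$ is integrally closed, and that the resurgences of these ideals are exactly the rational numbers in $[1,4/3]$. For reduced sets of points on a pair of lines the answer is one closed formula, of which two extreme cases were found by Denkert and Janssen.
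\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $R=K[\P^2]=K[x,y,z]$ and $M=(x,y,z)$. Distinct points $p_i\in\P^2$ and integers $\lambda_i\geq0$ determine a fat point scheme $Z=\sum\lambda_ip_i$, with ideal $I=I(Z)=\bigcap I(p_i)^{\lambda_i}$ and symbolic powers $I^{(m)}=I(mZ)$. The containment problem asks for all pairs of positive integers $m,r$ with $I^{(m)}\subseteq I^r$. For $Z\neq0$ the condition $m\geq r$ is necessary, and $m\geq 2r$ is sufficient by \cite{ELS,HH}. Bocci and Harbourne \cite{BH1} introduced the following measure of what happens in between.

\begin{defn}
The resurgence of $I$ is $\rho(I)=\sup\{m/r : I^{(m)}\not\subseteq I^r\}$.
\end{defn}

In \cite[Theorem 3.4]{BH2}, Bocci and Harbourne solved the containment problem for reduced sets of points on a smooth conic, and left reducible conics for later work. Denkert and Janssen \cite[Theorem 1.5]{DJ} solved it for two families on a pair of lines (see also the thesis \cite{D}). For $n$ collinear points and one further point, they found $\rho(I)=n^2/(n^2-n+1)$. For $n$ points on each line together with the point where the lines meet, they found $\rho(I)=4/3$. Some nonreduced cases have been treated since. The resurgence was computed in \cite{HMF} for simple collinear points together with one fat point off their line, and in \cite{BZ}, in any projective space, for collinear fat points and for three fat points.

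Here we solve the problem for every fat point scheme supported on a plane conic. We also settle, for all these schemes, the finer question of when $I^{(m)}\subseteq M^tI^r$; containments of this kind were proposed in \cite{HaHu} and studied in \cite{BCH,DJ}.

\subsection{Preliminaries}

The field $K$ has arbitrary characteristic. Since extending it does not affect containments, we assume it is algebraically closed. We write $s_+=\max(s,0)$. A finite subset of a double line also lies on two distinct lines, so only two kinds of conic $C$ need be considered. If $C$ is reducible, we take its components to be $L_1:x=0$ and $L_2:y=0$, and call $p_0=[0:0:1]$ the node.

We begin with the reduced case, where the answer is simplest to state. Collinear points form a complete intersection, as do equally many points on each line without the node. For these sets $I^{(m)}=I^m$ for all $m$. The next theorem covers every other finite subset of a pair of lines.

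\begin{thm}\label{ThmReduced}
Let $I$ be the ideal of a reduced set $Z$ consisting of $a$ points of $L_1\setminus\{p_0\}$, $b$ points of $L_2\setminus\{p_0\}$, and possibly $p_0$, where $a\geq b\geq1$. Put
\[
(g,h)=\begin{cases}(a,b)&\text{if }p_0\in Z,\\ (a-b,b)&\text{if }p_0\notin Z,\end{cases}
\]
and assume $g>0$. Then for all $r\geq1$ and $s\geq0$,
\[
I^{(r+s)}\subseteq I^r\quad\Longleftrightarrow\quad r\leq s+1+\left\lfloor\frac{gs}{h}\right\rfloor+\left\lfloor\frac{hs}{g}\right\rfloor .
\]
Moreover, $\rho(I)=(g+h)^2/(g^2+gh+h^2)$.
\end{thm}

The two families of \cite{DJ} are $(g,h)=(n-1,1)$ and $(g,h)=(n,n)$. To handle arbitrary multiplicities, we attach to $Z$ a convex function $\varphi$ on a domain $D$, a set of weights $\Omega$, and a finite subset $\Omega_0\subseteq\Omega$. Zero multiplicities are allowed, so the lower bounds on $a,b,n$ below are harmless.

\begin{defn}\label{DefnPhi}
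\begin{enumerate}[(a)]
\item Suppose $C$ is reducible. Write $Z=cp_0+\sum_{i=1}^a\lambda_ip_i+\sum_{j=1}^b\mu_jq_j$, with $p_i\in L_1\setminus\{p_0\}$, $q_j\in L_2\setminus\{p_0\}$ and $a,b\geq1$. Set
\begin{gather*}
A(k)=\sum_i(\lambda_i-k)_+,\qquad B(l)=\sum_j(\mu_j-l)_+,\qquad \varphi(k,l)=\max(A(k),B(l)),\\
D=\{(k,l)\in\RR_{\geq0}^2: k+l\geq c\},\\
\Omega=[1,\infty)^2,\qquad \Omega_0=\{1,\dots,a\}\times\{1,\dots,b\}.
\end{gather*}
\item Suppose $C$ is smooth. Write $Z=\sum_{i=1}^n\lambda_ip_i$, with $\lambda_1\geq\dots\geq\lambda_n$ and $n\geq3$. With $A$ as above, set
\begin{gather*}
\varphi(k)=\max\bigl(A(k)/2,\,(\lambda_1-k)_+\bigr),\qquad D=[0,\infty),\\
\Omega=[2,\infty),\qquad \Omega_0=\{2,\dots,\lceil n/2\rceil\}.
\end{gather*}
\end{enumerate}
In both cases, for a weight $\omega$ with nonnegative entries, set
\[
\nu_\omega(Z)=\min_{\kappa\in D\text{ integral}}\bigl(\omega\cdot\kappa+\lceil\varphi(\kappa)\rceil\bigr),\qquad
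\hnu_\omega(Z)=\min_{\kappa\in D}\bigl(\omega\cdot\kappa+\varphi(\kappa)\bigr).
\]
\end{defn}

In these minima no coordinate of $\kappa$ need exceed the largest multiplicity of $Z$. Thus $\nu_\omega(Z)$ is the least of finitely many explicit affine functions of $\omega$. Our main result is the following.

\begin{thm}\label{ThmMain}
Let $Z\neq0$ be a fat point subscheme of $\P^2$ supported on a conic, let $I=I(Z)$, and let $m,r\geq1$.
\begin{enumerate}[(a)]
\item The ideal $I^r$ is integrally closed.
\item We have $I^{(m)}\subseteq I^r$ if and only if $\nu_\omega(mZ)\geq r\nu_\omega(Z)$ for all $\omega\in\Omega_0$. Moreover,
\[
\rho(I)=\max_{\omega\in\Omega_0}\frac{\nu_\omega(Z)}{\hnu_\omega(Z)}.
\]
\item For $t\geq0$, we have $I^{(m)}\subseteq M^tI^r$ if and only if $\nu_\omega(mZ)\geq r\nu_\omega(Z)+t$ for all $\omega\in\Omega$.
\end{enumerate}
\end{thm}

From this we obtain the optimal replacement, on conics, for the bound $m\geq2r$.

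\begin{thm}\label{ThmUniform}
\begin{enumerate}[(a)]
\item Let $m\geq1$ and $r\geq2$. The containment $I(Z)^{(m)}\subseteq I(Z)^r$ holds for every fat point scheme $Z$ supported on a conic in $\P^2$ if and only if $3m\geq4r$.
\item The resurgences of the nonzero such schemes are exactly the rational numbers in $[1,4/3]$.
\end{enumerate}
\end{thm}

Parts (a) and (b) of Theorem \ref{ThmMain} are proved in Theorem \ref{ThmContain}, and part (c) in Theorem \ref{ThmM}. Theorems \ref{ThmReduced} and \ref{ThmUniform} are deduced in Section \ref{SecApps}, where we also extend the results of \cite{DJ} on factoring symbolic powers.

\section{Main Results}

As in \cite{DJ}, we compare ordinary and symbolic powers by spanning them with forms of a special shape. Ours are products of lines and components of $C$, indexed by the lattice points of a polyhedron. The faces of the polyhedron give valuations which cut $I^r$ out of $I^{(r)}$. The use of valuations is in the spirit of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}, who showed that the resurgence of an ideal with integrally closed powers is a maximum of ratios attached to its Rees valuations. The work here lies in proving that the powers are integrally closed and in finding the valuations.

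Throughout, $Z\neq0$ is as in Definition \ref{DefnPhi} and $I=I(Z)$. The domain and function attached to $mZ$ are $mD$ and $m\varphi(\kappa/m)$. Hence, for $\omega\in\Omega$,
\begin{equation}\label{EqScale}
0<m\hnu_\omega(Z)\leq\nu_\omega(mZ)\leq m\nu_\omega(Z).
\end{equation}
The minimum defining $\hnu_\omega(Z)$ is attained at a rational point, so $\nu_\omega(mZ)=m\hnu_\omega(Z)$ for all sufficiently divisible $m$.

\begin{notation}
Let $N$ be the convex hull of the lattice points $(\kappa,e)$ with $\kappa\in D$ and $e\geq\varphi(\kappa)$. These are the exponents of a monomial ideal, so $N$ is a polyhedron with lattice vertices whose recession cone is the nonnegative orthant. It projects onto $D$. Thus $N=\{(\kappa,e):\kappa\in D,\ e\geq f(\kappa)\}$ for a convex piecewise affine function $f$ which is nonincreasing in each variable. Since $\varphi$ is convex,
\begin{equation}\label{EqF}
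\varphi\leq f\ \text{ on }D,\qquad f\leq\lceil\varphi\rceil\ \text{ at lattice points},\qquad \nu_\omega(Z)=\min_{\kappa\in D}\bigl(\omega\cdot\kappa+f(\kappa)\bigr).
\end{equation}

If $C$ is reducible and $\kappa=(k,l)$, put $E^\kappa=x^ky^l$. If $C$ is smooth with equation $Q=0$ and $\kappa=k$, put $E^\kappa=Q^k$. A \emph{standard form of type $(\kappa,e)$} is a product $E^\kappa\ell_1\cdots\ell_e$, where the $\ell_i$ are nonzero linear forms which, in the reducible case, do not vanish at the node.

Each $\omega\in\Omega$ gives a valuation $v_\omega$ on $R$. If $C$ is reducible and $\omega=(u,w)$, then $v_\omega(F)$ is the least value of $uk+wl+e$ over the monomials $x^ky^lz^e$ of $F$. If $C$ is smooth and $\omega=u$, then $v_\omega(F)$ is the least value of $\deg G+(u-2)\operatorname{ord}_QG$ over the nonzero homogeneous components $G$ of $F$. For an ideal $J$, let $v_\omega(J)$ be the least value of $v_\omega$ on $J$. In both cases $v_\omega(M)=1$, and a standard form of type $(\kappa,e)$ has value $\omega\cdot\kappa+e$.
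\end{notation}

\subsection{Ideals of Fat Points on a Reducible Conic}

In this subsection $C=L_1\cup L_2$. Then $\varphi$ is integer valued at lattice points, so $f=\varphi$ there. Order monomials lexicographically with $z>y>x$. The leading monomial of a standard form of type $(k,l,e)$ is $x^ky^lz^e$.

\begin{lem}\label{LemBasis}
For nonnegative integers $k,l,e$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(k,l)\in D$ and $e\geq\varphi(k,l)$;
\item $I$ contains a standard form of type $(k,l,e)$;
\item $x^ky^lz^e$ is the leading monomial of a form in $I$.
\end{enumerate}
Consequently $I$ is spanned by standard forms, and $v_\omega(I)=\nu_\omega(Z)$ for all $\omega\in\Omega$.
\end{lem}

\begin{proof}
Assume (i). Since $e\geq A(k)$, there is a list of $e$ points of $L_1\setminus\{p_0\}$ in which each $p_i$ occurs at least $(\lambda_i-k)_+$ times. Likewise there is a list of $e$ points of $L_2\setminus\{p_0\}$ in which each $q_j$ occurs at least $(\mu_j-l)_+$ times. Let $\ell_s$ define the line joining the $s$th entries of the two lists. This line misses $p_0$, and $x^ky^l\ell_1\cdots\ell_e\in I$. This proves (ii), which clearly implies (iii).

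Now let $F\in I$ be a form with leading monomial $x^ky^lz^e$. From $F\in(x,y)^c$ we get $k+l\geq c$. Write $F=\sum_jx^jF_j(y,z)$ and $I(p_i)=(x,z-\alpha_iy)$. Using $x,y,z-\alpha_iy$ as coordinates, we see that $F\in I(p_i)^{\lambda_i}$ forces $(z-\alpha_iy)^{(\lambda_i-k)_+}$ to divide $F_k$ (compare \cite[Section 2]{BZ}). The $\alpha_i$ are distinct, and $F_k$ is nonzero of degree $e$ in $z$. Hence $e\geq A(k)$. Expanding in powers of $y$ gives $e\geq B(l)$ in the same way, so (i) holds.

Repeatedly cancelling leading terms now writes any form in $I$ as a linear combination of standard forms in $I$. The formula for $v_\omega(I)$ follows.
\end{proof}

Call $\omega\in\RR^2_{\geq0}$ a \emph{facet weight} if $\omega\cdot\kappa+e$ attains its minimum on $N$ along a two-dimensional face. Equivalently, the lattice points of $D$ at which $\omega\cdot\kappa+\varphi(\kappa)=\nu_\omega(Z)$ are not collinear. We call these points the \emph{minimizers} of $\omega$. Let $\Omega_1$ be the set of facet weights with both entries positive.

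\begin{lem}\label{LemFacets}
\begin{enumerate}[(a)]
\item Every facet weight is integral.
\item Let $\kappa\in rD$ be a lattice point. There are a facet weight $\omega$ and lattice points $\kappa_1,\dots,\kappa_r\in D$ with sum $\kappa$ such that
\[
\varphi(\kappa_1)+\dots+\varphi(\kappa_r)=rf(\kappa/r)=r\nu_\omega(Z)-\omega\cdot\kappa .
\]
\item If $\omega\in\RR^2_{\geq 0}$ has a zero entry, then $\nu_\omega(Z)=\hnu_\omega(Z)$.
\item We have $\Omega_1\subseteq\Omega_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a facet weight $\omega$, let $D_\omega\subseteq D$ be the projection of the corresponding facet. It is the convex hull of the minimizers, and on it $f(\kappa)=\nu_\omega(Z)-\omega\cdot\kappa$. The sets $D_\omega$ cover $D$. Each is a union of lattice triangles, and every lattice triangle can be subdivided into unimodular ones, that is, triangles whose edge vectors generate $\ZZ^2$.

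(a) At the vertices of a unimodular triangle in $D_\omega$, the function $f$ equals $\varphi$ and so takes integer values. Thus $\omega$ is integral.

(b) Choose a unimodular triangle which contains $\kappa/r$ and lies in some $D_\omega$. By unimodularity, the barycentric coordinates of $\kappa/r$ lie in $\frac1r\ZZ$. So $\kappa$ is a sum of $r$ vertices $\kappa_s$ of the triangle, repetitions allowed. The equalities hold because $f$ is affine on the triangle and equals $\varphi$ at its vertices.

(c) By symmetry, let $\omega=(0,w)$. Then $\hnu_\omega(Z)\geq\min_{l\geq0}(wl+B(l))$. This minimum is attained at an integer $l$. Pairing it with a large integer $k$ shows that the minimum is at least $\nu_\omega(Z)$.

(d) Let $(u,w)\in\Omega_1$. By (a) and symmetry it suffices to prove $u\leq a$, so suppose $u>a$. Lowering $k$ by one raises $\varphi$ by at most $a$. Hence every minimizer with $k\geq1$ lies on the line $k+l=c$. As the minimizers are not collinear, there is a minimizer $(0,l_1)$ with $l_1>c$, and a minimizer $(k_2,l_2)$ with $k_2\geq1$ and $k_2+l_2=c$.

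Since $(0,l_1-1)\in D$, we have $\varphi(0,l_1-1)\geq\varphi(0,l_1)+w$. As $w>0$, this gives
\[
B(l_1-1)>A(0)\qquad\text{and}\qquad B(l_1-1)-B(l_1)\geq w.
\]
The first inequality shows that $\varphi(k,l)=B(l)$ whenever $l\leq l_1-1$, and in particular whenever $l\leq c$. The second, with the convexity of $B$, shows that $B(l_2)-B(l_2+1)\geq w$. So passing from $(k_2,l_2)$ to $(k_2-1,l_2+1)\in D$ changes $uk+wl+\varphi(k,l)$ by at most $-u+w-w<0$. This is a contradiction.
\end{proof}

\begin{prop}\label{PropReducible}
For every $r\geq1$,
\[
I^r=\{F\in I^{(r)}: v_\omega(F)\geq r\nu_\omega(Z)\text{ for all }\omega\in\Omega_1\}.
\]
The same holds with $\Omega_0$ in place of $\Omega_1$.
\end{prop}

\begin{proof}
By Lemma \ref{LemBasis}, $v_\omega(I^r)=r\nu_\omega(Z)$ for all $\omega\in\Omega$. So the right side is a homogeneous ideal $H$ containing $I^r$, and the second assertion follows from the first and Lemma \ref{LemFacets}(d).

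Let $F\in H$ be a form with leading monomial $x^ky^lz^e$, and put $\kappa=(k,l)$. Lemma \ref{LemBasis}, applied to $rZ$, gives $\kappa\in rD$ and $e\geq r\varphi(\kappa/r)$. Choose $\omega$ and $\kappa_1,\dots,\kappa_r$ as in Lemma \ref{LemFacets}(b). If $\omega\in\Omega_1$, then $\omega\cdot\kappa+e\geq v_\omega(F)\geq r\nu_\omega(Z)$. Otherwise $\omega$ has a zero entry, and
\[
\omega\cdot\kappa+e\geq\omega\cdot\kappa+r\varphi(\kappa/r)\geq r\hnu_\omega(Z)=r\nu_\omega(Z).
\]
Either way $e\geq\sum_s\varphi(\kappa_s)$, so $e=\sum_se_s$ for some integers $e_s\geq\varphi(\kappa_s)$. The ideal $I$ contains standard forms of types $(\kappa_s,e_s)$. Their product lies in $I^r$ and has the same leading monomial as $F$. Thus $I^r\subseteq H$ have the same initial ideal, and are equal.
\end{proof}

\subsection{Ideals of Fat Points on a Smooth Conic}

Now let $C$ be smooth. In place of leading monomials we use the order of divisibility by $Q$, as was done for equal multiplicities in \cite[Section 3]{BH2}. For an integer $k\geq0$, let $Z_k=\sum(\lambda_i-k)_+p_i$. We regard $Z_k$ both as a fat point scheme and as a divisor of degree $A(k)$ on $C$.

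\begin{lem}\label{LemBasis2}
\begin{enumerate}[(a)]
\item Suppose $Q^kG\in I$, where $G$ is a form of degree $e$ not divisible by $Q$. Then $e\geq\varphi(k)$, and the divisor cut on $C$ by $G$ is at least $Z_k$.
\item Suppose $e\geq\varphi(k)$, and let $\Delta\geq Z_k$ be a divisor of degree $2e$ on $C$. Then $\Delta$ is cut by a product $G'$ of $e$ linear forms with $Q^kG'\in I$.
\item The ideal $I$ is spanned by standard forms, and $v_\omega(I)=\nu_\omega(Z)$ for all $\omega\in\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $C$ is smooth, $Q^kG\in I$ is equivalent to $G\in I(Z_k)$.

(a) As $G\in I(Z_k)$, its divisor on $C$ is at least $Z_k$, so $2e\geq A(k)$. Also $e$ is at least the multiplicity of $G$ at $p_1$.

(b) List the $2e$ points of $\Delta$, starting with a block of $(\lambda_i-k)_+$ copies of $p_i$ for each $i$. Each block has length at most $e$. For $1\leq s\leq e$, join the entries in positions $s$ and $s+e$ by a line, using the tangent line if they coincide. No two entries of one block are paired, so at least $(\lambda_i-k)_+$ of these $e$ lines pass through $p_i$. Let $G'$ be the product of their equations.

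(c) Given $Q^kG$ as in (a), apply (b) to the divisor of $G$. Forms of equal degree which cut the same divisor on $C$ are proportional modulo $Q$. So after scaling $G'$, the form $Q^kG-Q^kG'\in I$ is divisible by $Q^{k+1}$. In each degree, descending induction on $k$ shows that standard forms span $I$. By (a) and (b), the types of the standard forms in $I$ are the pairs $(k,e)$ with $e\geq\varphi(k)$. This gives $v_\omega(I)$.
\end{proof}

The values of $\varphi$ at integers now lie only in $\frac12\ZZ$. The next lemma controls the effect of rounding them.

\begin{lem}\label{LemIntervals}
The half-line $D$ is covered by intervals $[k',k'']$ with integer endpoints such that $f$ and all the functions $(\lambda_i-k)_+$ are affine on the interval, $f=\lceil\varphi\rceil$ at both endpoints, and one of the following holds:
\begin{enumerate}[(1)]
\item $k''=k'+1$, and $f(k)=\nu_u(Z)-uk$ on the interval for an integer $u$ with $0\leq u\leq\lceil n/2\rceil$;
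\item $k''=k'+2$, and $f=\varphi$ on the interval.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the set of integers $k\geq0$ with $f(k)\in\ZZ$. By \eqref{EqF}, $f=\lceil\varphi\rceil$ on $T$. The set $T$ contains $0$, all breakpoints of $f$, and all integers $k\geq\lambda_1$. Let $k'<k''$ be consecutive elements of $T$, so that $f$ is affine on $[k',k'']$.

Suppose $k''=k'+1$. The slopes of $\varphi$ lie in $[-n/2,0]$, so $u=\lceil\varphi(k')\rceil-\lceil\varphi(k'')\rceil$ lies between $0$ and $\lceil n/2\rceil$. The convex function $uk+f(k)$ is constant on the interval, so it attains its minimum $\nu_u(Z)$ there. This is case (1).

Suppose $k''\geq k'+2$. At each integer $k$ strictly between $k'$ and $k''$ we have $\varphi(k)\leq f(k)<\lceil\varphi(k)\rceil$, so the fractional part of $f(k)$ is at least $1/2$. But $f(k'+1)+f(k''-1)=f(k')+f(k'')$ is an integer. Hence $f(k'+1)$ has fractional part exactly $1/2$. It follows that $f(k'+1)=\varphi(k'+1)$, and that $f(k'+2)\in\ZZ$, so $k''=k'+2$. The convex function $\varphi-f$ is nonpositive on the interval and vanishes at its midpoint, so it vanishes throughout. Finally, $\varphi(k'+1)\notin\ZZ$ implies that $\varphi=A/2$ near $k'+1$. Thus $A$ is affine near $k'+1$, and no $\lambda_i$ equals $k'+1$. This is case (2).
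\end{proof}

\begin{prop}\label{PropSmooth}
For every $r\geq1$,
\[
I^r=\{F\in I^{(r)}: v_\omega(F)\geq r\nu_\omega(Z)\text{ for all }\omega\in\Omega_0\}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{LemBasis2}(c), the right side is a homogeneous ideal $H$ containing $I^r$. Let $F=Q^kG\in H$, where $G$ is a form of degree $e$ not divisible by $Q$. By Lemma \ref{LemBasis2}(a) for $rZ$, we have $e\geq r\varphi(k/r)$, and $G$ cuts a divisor $\Delta\geq(rZ)_k$.

Choose an interval $[k',k'']$ from Lemma \ref{LemIntervals} containing $k/r$. We claim that $e\geq rf(k/r)$. In case (2) this is already known. In case (1) it says $uk+e\geq r\nu_u(Z)$. For $u\geq2$ this holds because $F\in H$. For $u\in\{0,1\}$ we use $\varphi(\lambda_1)=0$ to get
\[
uk+e\geq uk+(r\lambda_1-k)_+\geq ru\lambda_1\geq r\nu_u(Z).
\]

Write $k=k_1+\dots+k_r$ with integers $k_s\in[k',k'']$, at most one of which is not an endpoint. By Lemma \ref{LemIntervals},
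\[
\sum_sZ_{k_s}=(rZ)_k\qquad\text{and}\qquad\sum_s\lceil\varphi(k_s)\rceil=\lceil rf(k/r)\rceil\leq e.
\]
Choose integers $e_s\geq\varphi(k_s)$ with sum $e$. Since $2e_s\geq\deg Z_{k_s}$, we can distribute the points of $\Delta-(rZ)_k$ so as to write $\Delta=\sum_s\Delta_s$, with $\Delta_s\geq Z_{k_s}$ of degree $2e_s$. Lemma \ref{LemBasis2}(b) gives forms $Q^{k_s}G_s\in I$ with $G_s$ cutting $\Delta_s$. Their product lies in $I^r$. Subtracting a suitable scalar multiple of it from $F$ leaves an element of $H$ divisible by $Q^{k+1}$. Descending induction on $k$, in each degree, gives $F\in I^r$.
\end{proof}

\subsection{Solution of the Containment Problem}

From here on $C$ may be of either kind.

\begin{thm}\label{ThmContain}
Parts (a) and (b) of Theorem \ref{ThmMain} hold. If $C$ is reducible and $\Omega_1\neq\emptyset$, then $\Omega_0$ may be replaced by $\Omega_1$ in part (b).
\end{thm}

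\begin{proof}
Propositions \ref{PropReducible} and \ref{PropSmooth} describe $I^r$ by lower bounds on valuations, namely the $v_\omega$ and the orders of vanishing at the points of $Z$. Hence $I^r$ is integrally closed.

By Lemmas \ref{LemBasis} and \ref{LemBasis2}, $v_\omega(I^{(m)})=\nu_\omega(mZ)$ and $v_\omega(I^r)=r\nu_\omega(Z)$. So the inequalities in (b) are necessary. Conversely, any one of them implies $m\geq r$ by \eqref{EqScale}. Then $I^{(m)}\subseteq I^{(r)}$, and the two propositions show that the inequalities are sufficient.

Let $\rho_0$ be the maximum in (b). If $m/r\geq\rho_0$, then $\nu_\omega(mZ)\geq m\hnu_\omega(Z)\geq r\nu_\omega(Z)$ for each weight in question, so $I^{(m)}\subseteq I^r$. If $m/r<\rho_0$, take $\omega$ attaining the maximum. For sufficiently divisible $j$ we have $\nu_\omega(jmZ)=jm\hnu_\omega(Z)<jr\nu_\omega(Z)$, so $I^{(jm)}\not\subseteq I^{jr}$. Thus $\rho(I)=\rho_0$.
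\end{proof}

Whether $\rho(I)=1$ forces all symbolic and ordinary powers of a fat point ideal to agree is a question raised in \cite{BZ}. On a conic it does.

\begin{cor}\label{CorOne}
The following are equivalent: $I^{(m)}=I^m$ for all $m$; $\rho(I)=1$; and $\nu_\omega(Z)=\hnu_\omega(Z)$ for all $\omega\in\Omega_0$.
\end{cor}

\begin{proof}
The first condition implies the second, which implies the third by Theorem \ref{ThmContain}. The third gives $\nu_\omega(mZ)=m\nu_\omega(Z)$ by \eqref{EqScale}, and hence the first.
\end{proof}

To bring in powers of $M$, we use a theorem of Harbourne \cite[Theorem 3.1.2]{H} (see also \cite[Lemma 2.2]{BH2}): \emph{if $X$ is the blowup of $\P^2$ at points of a conic, $L$ is the pullback of a line, and $P$ is a nef divisor on $X$, then $H^0(X,P)\otimes H^0(X,L)\to H^0(X,P+L)$ is surjective.} We need a version which allows fixed lines.

\begin{lem}\label{LemMult}
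Let $W=\sum n_io_i$ be a fat point scheme supported at smooth points of $C$. Let $e\geq0$ be an integer such that
\begin{equation}\label{EqW}
n_i\leq e\ \text{ for all }i,\qquad \sum_{o_i\in\Gamma}n_i\leq e\deg\Gamma\ \text{ for each component $\Gamma$ of $C$.}
\end{equation}
For $i\neq j$, let $\ell_{ij}$ define the line through $o_i$ and $o_j$. If $t\geq 0$ and $G\in I(W)_{e+t}$ is divisible by $\ell_{ij}^{(n_i+n_j-e)_+}$ for all $i\neq j$, then $G\in R_t\cdot I(W)_e$.
\end{lem}

\begin{proof}
We use induction on $e$, and may assume $W\neq0$. Suppose first that $n_i+n_j\leq e$ for all $i\neq j$. By Lemma \ref{LemBasis} or \ref{LemBasis2}(b), $I(W)$ contains a standard form of type $(0,e)$. This is a product of $e$ lines, none of them a component of $C$, so each contains at most two of the $o_i$. Blow up the $o_i$, with exceptional curves $E_i$. The class $P=eL-\sum n_iE_i$ is then a nonnegative combination of the $E_i$ and the proper transforms of these lines, and it meets each of them nonnegatively. So $P$ is nef. Harbourne's theorem, applied to $P,P+L,\dots,P+(t-1)L$, gives $I(W)_{e+t}=R_t\cdot I(W)_e$.

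Suppose instead that $n_i+n_j>e$ for some $i\neq j$. By \eqref{EqW}, both $n_i$ and $n_j$ are positive, and $\ell_{ij}$ does not define a component of $C$. So it vanishes at no other point of $C$. The sum of all multiplicities is at most $2e$, so those other than $n_i,n_j$ sum to at most $e-1$. It follows that $W'=W-o_i-o_j$ and $e-1$ satisfy \eqref{EqW}.

In passing to $W'$ and $e-1$, the required exponent drops by one for the pair $\{i,j\}$. It is unchanged for pairs sharing one index with $\{i,j\}$, and it is zero for the remaining pairs. Thus the induction hypothesis applies to $G/\ell_{ij}\in I(W')$, and $G\in\ell_{ij}R_t\cdot I(W')_{e-1}\subseteq R_t\cdot I(W)_e$.
\end{proof}

\begin{thm}\label{ThmM}
For $m,r\geq1$ and $t\geq0$, we have $I^{(m)}\subseteq M^tI^r$ if and only if $\nu_\omega(mZ)\geq r\nu_\omega(Z)+t$ for all $\omega\in\Omega$.
\end{thm}

\begin{proof}
Necessity follows on applying $v_\omega$, so assume the inequalities. Let $\omega_0=(1,1)$ if $C$ is reducible and $\omega_0=2$ if $C$ is smooth. Then $\deg E^\kappa=\omega_0\cdot\kappa$, and $\alpha=\nu_{\omega_0}(Z)$ is the least degree of a nonzero form in $I$. The inequality for $\omega_0$ and \eqref{EqScale} give
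\begin{equation}\label{EqT}
t\leq(m-r)\alpha,
\end{equation}
and in particular $m\geq r$. It suffices to show that each standard form $F\in I^{(m)}$ lies in $M^tI^r$. Let $F$ have type $(\kappa,e)$ and degree $d$. Note that $\kappa\in mD\subseteq rD$. For $\kappa'\in rD$ put
\[
\delta(\kappa')=\omega_0\cdot\kappa'+rf(\kappa'/r).
\]

\textbf{Claim:} There is a lattice point $\kappa'\in rD$ with $\kappa'\leq\kappa$ coordinatewise and $\delta(\kappa')\leq d-t$.

\textbf{Proof of Claim.} Consider the polyhedra
\[
P_1=\{(\kappa',d'):\kappa'\in rD,\ d'\geq\delta(\kappa')\},\qquad P_2=\{(\kappa',d'):\kappa'\leq\kappa,\ d'\leq d-t\}.
\]
If they are disjoint, a linear function separates them strictly. Being bounded above on $P_2$, it has nonnegative coefficients. So there are $\sigma\geq0$ and $\tau\geq0$ with
\[
\sigma\cdot\kappa'+\tau\delta(\kappa')>\sigma\cdot\kappa+\tau(d-t)\qquad\text{for all }\kappa'\in rD.
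\]
Taking $\kappa'=\kappa$ shows $\tau\neq0$, so we may assume $\tau=1$. Put $\omega=\omega_0+\sigma\in\Omega$ and minimize the left side. By \eqref{EqF} we obtain $r\nu_\omega(Z)>v_\omega(F)-t\geq\nu_\omega(mZ)-t$, contrary to hypothesis.

Hence the least value of $d'$ on $P_1\cap\{\kappa'\leq\kappa\}$ is at most $d-t$. It is attained at a vertex $(\kappa',\delta(\kappa'))$. Either this is a vertex of $P_1$, in which case $\kappa'$ is a lattice point, or $\kappa'$ agrees with $\kappa$ in some coordinate. So we are done unless $C$ is reducible and exactly one coordinate of $\kappa'$ is not an integer. In that case round this coordinate up. The new point lies in $rD$ and is still at most $\kappa$. Since $f$ is nonincreasing, $\delta$ grows by less than $1$. Its new value is an integer by Lemma \ref{LemFacets}(b), and is therefore at most $d-t$. This proves the claim.

Put $e'=d-t-\deg E^{\kappa'}$, so that $e'\geq rf(\kappa'/r)\geq r\varphi(\kappa'/r)$. Let $W=\sum n_io_i$ be obtained from $rZ$ by subtracting at each point the multiplicity of $E^{\kappa'}$, and replacing negative numbers by zero. Since $\kappa'\in rD$, the scheme $W$ is supported at smooth points of $C$. The inequality $e'\geq r\varphi(\kappa'/r)$ says that $W$ and $e'$ satisfy \eqref{EqW}. Every form in $E^{\kappa'}I(W)_{e'}$ lies in $I^{(r)}$, and for each $\omega\in\Omega$ it has value at least $\omega\cdot\kappa'+e'\geq r\nu_\omega(Z)$. By Propositions \ref{PropReducible} and \ref{PropSmooth},
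\[
E^{\kappa'}I(W)_{e'}\subseteq I^r .
\]

It remains to check that $G=F/E^{\kappa'}\in I(W)_{e'+t}$ satisfies the divisibility hypothesis of Lemma \ref{LemMult}. Suppose $n_i+n_j>e'$ with $i\neq j$. Then $n_i,n_j>0$, and $\ell_{ij}$ does not define a component of $C$. So the multiplicities of $E^{\kappa'}$ at $o_i$ and $o_j$ add up to $\deg E^{\kappa'}$. Let $\beta$ be the sum of the multiplicities of $Z$ at these two points. Then
\[
0<n_i+n_j-e'=r\beta-(d-t).
\]
Since $d-t\geq\delta(\kappa')\geq r\alpha$, we get $\beta>\alpha$. Now \eqref{EqT} gives $t\leq(m-r)\beta$, so $n_i+n_j-e'\leq m\beta-d$. The form $F$ has degree $d$, and its multiplicities at $o_i$ and $o_j$ sum to at least $m\beta$. By repeated use of B\'ezout's theorem, $\ell_{ij}^{m\beta-d}$ divides $F$, and hence divides $G$. Lemma \ref{LemMult} therefore gives $F\in R_t\cdot E^{\kappa'}I(W)_{e'}\subseteq M^tI^r$.
\end{proof}

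\section{Consequences and Applications}\label{SecApps}

\subsection{Reduced Configurations on a Pair of Lines}

For a reduced set, a single weight decides all containments $I^{(m)}\subseteq I^r$.

\begin{proof}[Proof of Theorem \ref{ThmReduced}]
Let $u,w>0$. All multiplicities are at most $1$, so the minimizers of $(u,w)$ lie in $\{0,1\}^2$. The values of $uk+wl+\varphi(k,l)$ at $(1,0)$, $(0,1)$ and $(1,1)$ are $u+b$, $w+a$ and $u+w$. A facet weight needs three minimizers. If $p_0\in Z$, then $(0,0)\notin D$, so these three values must agree and $(u,w)=(a,b)$. If $p_0\notin Z$, then $(0,0)$ has value $a<w+a$, so we need $a=u+b=u+w$. In both cases $\Omega_1=\{\omega\}$ with $\omega=(g,h)$.

To compute $\nu_\omega(mZ)$, we may assume $0\leq k,l\leq m$ and minimize
\[
gk+hl+\max\bigl(a(m-k),\,b(m-l)\bigr).
\]
If $p_0\in Z$, this equals $\max(am+bl,\,bm+ak)$ and is subject to $k+l\geq m$, so we may take $l=m-k$. If $p_0\notin Z$, it equals $\max(am-bk+bl,\,bm+(a-b)k)$, so we may take $l=0$. Both cases give
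\begin{equation}\label{EqReduced}
\nu_\omega(mZ)=(g+h)m-\max_{k\in\{0,\dots,m\}}\min\bigl(hk,\,g(m-k)\bigr).
\end{equation}
In particular $\nu_\omega(Z)=g+h$. The same computation with $k$ real gives $\hnu_\omega(Z)=g+h-gh/(g+h)$. The value of $\rho(I)$ now follows from Theorem \ref{ThmContain}.

Let $m=r+s$. By Theorem \ref{ThmContain} and \eqref{EqReduced}, $I^{(m)}\not\subseteq I^r$ if and only if some integer $k$ satisfies both $hk>(g+h)s$ and $g(m-k)>(g+h)s$. These conditions read
\[
k\geq s+1+\lfloor gs/h\rfloor,\qquad m-k\geq s+1+\lfloor hs/g\rfloor .
\]
They can be met exactly when $r\geq s+2+\lfloor gs/h\rfloor+\lfloor hs/g\rfloor$.
\end{proof}

The next result extends \cite[Theorem 1.6]{DJ} to all these configurations.

\begin{prop}
Let $I,g,h$ be as in Theorem \ref{ThmReduced}, and let $j\geq1$. Then $I^{(jt)}=(I^{(j)})^t$ for all $t\geq1$ if and only if $(g+h)/\gcd(g,h)$ divides $j$.
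\end{prop}

\begin{proof}
The divisibility condition says that $k_0=gj/(g+h)$ is an integer. We apply Corollary \ref{CorOne} to $jZ$. The real function $\min(hk,g(j-k))$ attains its maximum only at $k_0$. So if $k_0\notin\ZZ$, then \eqref{EqReduced} gives $\nu_{(g,h)}(jZ)>\hnu_{(g,h)}(jZ)$.

Suppose $k_0\in\ZZ$, and let $\omega\in\Omega_0$. The minimum defining $\hnu_\omega(jZ)$ is attained on the lattice polygon $jD\cap[0,j]^2$. The line $a(j-k)=b(j-l)$ crosses this polygon from $(j,j)$ to $(k_0,j-k_0)$ if $p_0\in Z$, and to $(k_0,0)$ otherwise. It thus cuts it into two lattice polygons, on each of which the function being minimized is affine. Hence $\hnu_\omega(jZ)=\nu_\omega(jZ)$.
\end{proof}

\subsection{Results Common to All Conics}

By Theorem \ref{ThmContain}, bounding the resurgence amounts to bounding the cost of rounding a real minimum to a lattice point.

\begin{lem}\label{LemRound}
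For every $Z\neq0$ supported on a conic and every $\omega\in\Omega$, we have $\hnu_\omega(Z)\geq\frac34\nu_\omega(Z)$.
\end{lem}

\begin{proof}
We will choose a point $\kappa\in D$ at which $\hnu_\omega(Z)$ is attained. Let $\lfloor\kappa\rfloor$ be obtained by rounding its coordinates down, and put
\[
\eta=\hnu_\omega(Z)-\omega\cdot\lfloor\kappa\rfloor,\qquad \tau=\nu_\omega(Z)-\omega\cdot\lfloor\kappa\rfloor .
\]
Then $\tau\geq\eta\geq0$, and it suffices to show $\eta\geq\frac34\tau$. Below, $k$ and $l$ are integers and $0<\theta<1$. We use the inequality $1-\theta+\theta^2\geq\frac34$.

\textbf{Reducible conic:} Write $\omega=(u,w)$. The horizontal, vertical and antidiagonal lattice lines tile $D$ by triangles on which $A$ and $B$ are affine. So we may choose $\kappa$ to be either a lattice point, in which case $\eta=\tau$, or a point inside a side of a triangle at which $A=B$. Let $e$ be this common value.

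(a) Suppose the side is horizontal, so that $\kappa=(k+\theta,l)$; the vertical case is symmetric. We have $(1-\theta)A(k)\leq e$, $A(k+1)\leq e$ and $B(l)=e$. The lattice points $(k,l)$ and $(k+1,l)$ therefore give
\begin{equation}\label{EqRound}
(1-\theta)\tau\leq e,\qquad \tau\leq u+e .
\end{equation}
Hence $\eta=\theta u+e=\theta(u+e)+(1-\theta)e\geq\bigl(\theta+(1-\theta)^2\bigr)\tau\geq\frac34\tau$.

(b) Suppose $\kappa=(k+\theta,\,l+1-\theta)$. Put $A_i=A(k+i)$ and $B_i=B(l+i)$ for $i=0,1$. Then
\[
e=(1-\theta)A_0+\theta A_1=\theta B_0+(1-\theta)B_1,\qquad \eta=\theta u+(1-\theta)w+e,
\]
and $A_0,B_0\geq e\geq A_1,B_1$. By symmetry assume $A_1\geq B_1$. The lattice points $(k,l+1)$, $(k+1,l)$ and $(k+1,l+1)$ show that $\tau$ is at most each of $w+A_0$, $u+B_0$ and $u+w+A_1$. Therefore
\begin{align*}
\eta&=(1-\theta)(w+A_0)+\theta(u+A_1)\geq\tau-\theta w,\\
\eta&=\theta(u+B_0)+(1-\theta)(w+B_1)\geq\theta\tau+(1-\theta)w.
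\end{align*}
Adding $1-\theta$ times the first line to $\theta$ times the second gives $\eta\geq(1-\theta+\theta^2)\tau$.

\textbf{Smooth conic:} Write $\omega=u$. Suppose the minimum is attained at an integer $k$. Either $\varphi(k)$ is an integer, or $\varphi(k)=A(k)/2>\lambda_1-k\geq1$ and so $\varphi(k)\geq\frac32$. In both cases $\tau\leq\lceil\varphi(k)\rceil\leq\frac43\varphi(k)=\frac43\eta$.

Otherwise $\kappa=k+\theta$ with $k+1\leq\lambda_1$, and on $[k,k+1]$ the function $u\xi+\varphi(\xi)$ strictly decreases up to $\kappa$ and strictly increases afterwards. Since $u\xi+\lambda_1-\xi$ is increasing, $\varphi(\xi)$ must equal $A(\xi)/2$ on $[k,\kappa]$ and $\lambda_1-\xi$ on $[\kappa,k+1]$. Put $e=\varphi(\kappa)$ and $A'(\xi)=\sum_{i\geq2}(\lambda_i-\xi)_+$. Then $A'(\kappa)=e$ and $A'(k)\geq\lambda_1-k$. So the integer $A'(k)$ is at least $A(k)/2$. As $A'$ is affine and nonnegative on $[k,k+1]$,
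\[
(1-\theta)\lceil\varphi(k)\rceil\leq(1-\theta)A'(k)\leq e,\qquad \lceil\varphi(k+1)\rceil=\lambda_1-k-1\leq e.
\]
Thus \eqref{EqRound} holds, and we finish as in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUniform}]
(a) If $3m\geq4r$, then \eqref{EqScale} and Lemma \ref{LemRound} give $\nu_\omega(mZ)\geq\frac34m\nu_\omega(Z)\geq r\nu_\omega(Z)$, so $I^{(m)}\subseteq I^r$ by Theorem \ref{ThmContain}.

Suppose $3m<4r$. If $m<r$, containment fails for every $Z\neq0$. So let $m=r+s$ with $s\geq0$; then $r>3s$. Take a configuration in Theorem \ref{ThmReduced} with $(g,h)=(s+2,s+1)$. If $s=0$, containment requires $r\leq1$. If $s\geq1$, then $\lfloor gs/h\rfloor=s$ and $\lfloor hs/g\rfloor=s-1$, so containment requires $r\leq3s$. It fails in both cases.

(b) By Theorem \ref{ThmContain} and Lemma \ref{LemRound}, $\rho(I)$ is a rational number in $[1,4/3]$. A single point gives the value $1$. For integers $n\geq1$ and $\mu\geq2n$, consider the scheme
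\[
Z=(\mu-2n+1)p_1+p_2+\dots+p_{2n}+(\mu-n)q_1
\]
on $L_1\cup L_2$. Here $\Omega_0=\{(u,1):1\leq u\leq2n\}$, and
\[
l+\varphi(k,l)\geq\varphi(k,0)=\max(\mu-2nk,\,\mu-n).
\]
Hence $\nu_{(u,1)}(Z)=\min(\mu,\,\mu-n+u)$ and $\hnu_{(u,1)}(Z)=\mu-n+u/2$. Their ratio increases for $u\leq n$ and decreases for $u\geq n$, so $\rho(I)=2\mu/(2\mu-n)$. As $n/\mu$ runs over the rationals in $(0,1/2]$, this takes every rational value in $(1,4/3]$.
\end{proof}

\begin{rem}
Theorem \ref{ThmUniform} does not extend to cubics. The six points where four general lines meet lie on a cubic but on no conic, and their symbolic square contains a quartic. Thus $I^{(2j)}\not\subseteq I^r$ whenever $4j<3r$, and $\rho(I)\geq3/2$ (see \cite{BH1}).

The ambient plane also matters. For $Z=2p_1+2p_2+2p_3+3q_1$ on $L_1\cup L_2$, we have $\nu_{(u,1)}(Z)=\hnu_{(u,1)}(Z)=u+3$ for $u=1,2,3$. So $I^{(m)}=I^m$ for all $m$. Now let $J\subseteq R[\xi]$ be the ideal of the same points, with the same multiplicities, in $\P^3$, where our plane is $\xi=0$. Applying Lemma \ref{LemBasis} to the coefficients of the powers of $\xi$ shows that setting $x=y=0$ maps $J$ into $(z^6,z^3\xi,z\xi^2,\xi^3)$. The square of this ideal does not contain $z^3\xi^3$. Hence, if $\ell_i\in R$ defines the line through $p_i$ and $q_1$, then $\xi^3\ell_1\ell_2\ell_3\in J^{(2)}\setminus J^2$.
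\end{rem}

\end{document}
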